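\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\sF}{\mathcal F}
\newcommand{\sV}{\mathcal V}
\newcommand{\sW}{\mathcal W}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Local Fourier transforms of formal connections\\ by Gaussian integration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}\; We give a short proof of the formulas of Fang and Sabbah for the local Fourier transforms of formal connections. One formal Gaussian integral provides the required isomorphism for all three transforms and for every regular part.

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic zero. By a formal connection on $k((t))$ we mean a finite dimensional $k((t))$-vector space with a $k$-linear operator $\p_t$ obeying the Leibniz rule. Bloch and Esnault \cite{BE} introduced three local Fourier transforms for such objects, modelled on Laumon's $\ell$-adic ones. Formulas for the transforms were predicted by Laumon and Malgrange (\cite{La}, 2.6.3). They were established by Fu \cite{Fu} for $\ell$-adic sheaves, and independently by Fang \cite{Fa} and Sabbah \cite{Sa} for connections. Here we reprove the formulas for connections by writing down the isomorphism.

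We first recall the definitions. Let $t'$ be the coordinate dual to $t$, and put $z=1/t$, $z'=1/t'$. Let $M$ be a connection on $k((t))$ or on $k((z))$ without nonzero horizontal sections; in the second case $\p_t=-z^2\p_z$. Two lattices $\sV\subset\sW$ in $M$ form a \emph{good pair} if $t\p_t\sV\subset\sW$ and the inclusion of the complex $t\p_t:\sV\to\sW$ into $t\p_t:M\to M$ is a quasi-isomorphism. By \cite{BE}, 3.5, 3.8 and 3.11,
\begin{equation}\label{def}
\begin{aligned}
\sF^{(0,\infty)}(M),\ \sF^{(\infty,\infty)}(M)
&=\coker\Big(\sV((z'))\xrightarrow{\p_t+t'}t^{-1}\sW((z'))\Big),\\
\sF^{(\infty,0)}(M)
&=\coker\Big(\sV((t'))\xrightarrow{\p_t+t'}\sV((t'))\Big).
\end{aligned}
\end{equation}
For $\sF^{(0,\infty)}$, the connection $M$ is on $k((t))$. For $\sF^{(\infty,\infty)}$ (resp.\ $\sF^{(\infty,0)}$) it is on $k((z))$ with slopes $>1$ (resp.\ $<1$), and the good pair is chosen with $t\sV\subset\sW$ (resp.\ $\p_t\sV\subset\sV$). Enlarging the pair does not change the cokernel, and $\p_{t'}$ acts on the cokernel through $\frac{d}{dt'}+t$.

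For $f\in k((x))$, we write $[f]$ for the rank one connection $k((x))$ with $x\p_x=x\frac{d}{dx}+f$. The symbol $[d]_*$ denotes restriction of scalars from $k((x))$ to $k((x^d))$. A connection on $k((x))$ is \emph{regular} if it has a lattice stable under $x\p_x$. Besides the definitions, we quote only one classical fact: a regular connection has a basis in which $x\p_x=x\frac{d}{dx}+C$ for a matrix $C$ with entries in $k$ (\cite{PS}, \S3.1).

Let $r,s\geq1$ be integers. In each theorem below, a series $\beta$ is obtained from a series $\alpha$ through the system
\begin{equation}\label{leg}
\frac{d\alpha}{dt}+t'=0,\qquad \beta=\alpha+tt'.
\end{equation}
The first equation is solved for the variable of $\alpha$, and any one of the solutions is inserted in the second. On the right side of each formula, $R$ denotes the given connection with its variable renamed.

\begin{thm}\label{t1}
Put $T=t^{1/r}$ and $Z'=t'^{-1/(r+s)}$. Let $\alpha\in k((T))$ have order $-s$, and let $R$ be a regular connection on $k((T))$. Then $\beta\in k((Z'))$ has order $-s$, and
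$$\sF^{(0,\infty)}\Big([r]_*\big([T\p_T(\alpha)]\otimes R\big)\Big)
\cong[r+s]_*\Big(\big[Z'\p_{Z'}(\beta)+\tfrac s2\big]\otimes R\Big).$$
\end{thm}

\begin{thm}\label{t2}
For $r>s$, put $Z=t^{-1/r}$ and $T'=t'^{1/(r-s)}$. Let $\alpha\in k((Z))$ have order $-s$, and let $R$ be a regular connection on $k((Z))$. Then $\beta\in k((T'))$ has order $-s$, and
$$\sF^{(\infty,0)}\Big([r]_*\big([Z\p_Z(\alpha)]\otimes R\big)\Big)
\cong[r-s]_*\Big(\big[T'\p_{T'}(\beta)+\tfrac s2\big]\otimes R\Big).$$
\end{thm}

\begin{thm}\label{t3}
For $r<s$, put $Z=t^{-1/r}$ and $Z'=t'^{-1/(s-r)}$. Let $\alpha\in k((Z))$ have order $-s$, and let $R$ be a regular connection on $k((Z))$. Then $\beta\in k((Z'))$ has order $-s$, and
$$\sF^{(\infty,\infty)}\Big([r]_*\big([Z\p_Z(\alpha)]\otimes R\big)\Big)
\cong[s-r]_*\Big(\big[Z'\p_{Z'}(\beta)+\tfrac s2\big]\otimes R\Big).$$
\end{thm}

These are Theorems 1, 2, 3 of \cite{Fa}. Fang reduces them to irreducible connections and then solves eigenvalue problems for explicit matrices. Sabbah's proof uses blowing up and nearby cycles. The most direct earlier proof that we know is Graham-Squire's \cite{GS}. He treats irreducible connections by a binomial expansion for noncommuting operators, extended to the fractional powers of operators constructed in \cite{Ar}, \S7.1, with one calculation for each transform. To reach the statements above he also uses the classification of formal connections, the fact that the transforms are equivalences, and Lagrange inversion.

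The present proof needs none of these tools. We make $\alpha+tt'$ quadratic by taking the square root of a power series, and then integrate by parts twice. The same calculation covers the three theorems and any $R$, Jordan blocks included. The term $\frac s2$ comes from the commutator $[\p_w,\frac s2w\p_w]=\frac s2\p_w$.

\medskip
\noindent\textbf{Acknowledgements.} The underlying idea is the classical method of stationary phase, which has long been the heuristic for these formulas; see the introduction of \cite{Fu}. Its formal version, and the compatibility of that version with differential operators, appear in Etingof--Kazhdan--Polishchuk \cite{EKP}, \S2.2; see also \cite{KO}. Kharchev and Marshakov \cite{KM} used integrals of this kind to express $p$--$q$ duality in two dimensional gravity, and Luu \cite{Lu} identified that duality with a local Fourier transform. The principle used in Section 2, that a local Fourier transform is determined by the topological vector space with its two operators, comes from \cite{BE}, \S3, and Arinkin \cite{Ar}, \S2. Our contribution is to combine these ideas into a direct algebraic proof.

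\section{Proofs of Theorems 1, 2, 3}

Denote the variable of $\alpha$ by $x$ and that of $\beta$ by $y$. In all three theorems,
$$t=x^p,\qquad t'=y^q,\qquad p+q=-s,\qquad pq\neq0,$$
where $(p,q)=(r,-r-s)$ in Theorem \ref{t1} and $(p,q)=(-r,r-s)$ in Theorems \ref{t2} and \ref{t3}. Write $\theta_x=x\frac{d}{dx}$ and $\theta_y=y\frac{d}{dy}$, and let $ax^{-s}$ be the leading term of $\alpha$.

The first equation of (\ref{leg}) has the form $y^q=x^q(sa/p+O(x))$. Taking a $q$-th root and inverting gives a solution $x=\xi(y)=\lambda y+O(y^2)$, where $\lambda\neq0$ and
\begin{equation}\label{lam}
sa\lambda^{-s}=p\lambda^p.
\end{equation}
Then $\beta=\alpha(\xi)+\xi^py^q$ begins with $(a\lambda^{-s}+\lambda^p)y^{-s}=-\frac qs\lambda^py^{-s}$, so it has order $-s$.

Present $R$ by a constant $n\times n$ matrix $C$. The connection to be transformed and its asserted transform are
\begin{equation}\label{MN}
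\begin{aligned}
M&=k((x))^n,& pt\,\p_t&=\theta_x+\theta_x(\alpha)+C,\\
N&=k((y))^n,& qt'\p_{t'}&=\theta_y+\theta_y(\beta)+C+\tfrac s2.
\end{aligned}
\end{equation}
Put $M_j=x^jk[[x]]^n$ and $N_j=y^jk[[y]]^n$. The three theorems follow from the next one, which is proved in Section 3.

\begin{thm}\label{t4}
There is a $k$-linear map $\Phi:M\to N$ which takes each $M_j$ bijectively onto $N_{j+p}$ and satisfies
\begin{equation}\label{int}
\Phi(\p_tm)=-t'\,\Phi(m),\qquad \Phi(tm)=\p_{t'}\Phi(m)\qquad(m\in M).
\end{equation}
\end{thm}

\begin{proof}[Deduction of Theorems \ref{t1}, \ref{t2}, \ref{t3}]
The operator $t\p_t$ multiplies leading terms by $-\frac{sa}{p}x^{-s}$, so it maps each $M_j$ bijectively onto $M_{j-s}$. Hence $M$ has no nonzero horizontal section, and every $(M_j,M_{j-s})$ is a good pair. Note that $t^{-1}M_{j-s}=M_{j+q}$. Put $(\pi,l)=(t',j)$ if $q>0$, and $(\pi,l)=(z',j+q)$ if $q<0$. By (\ref{def}), the transform of $M$ is in every case the cokernel of
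$$\p_t+t':M_j((\pi))\longrightarrow M_l((\pi)).$$
Since $\pi$ acts on $N$ as $y^{|q|}$, we have a $k((\pi))$-linear map
$$E:M_l((\pi))\longrightarrow N,\qquad \sum_i m_i\pi^i\longmapsto\sum_i y^{|q|i}\,\Phi(m_i).$$
The sum converges because all $\Phi(m_i)$ lie in $L=N_{l+p}$.

Use $\Phi$ to identify $M_l((\pi))$ with $L((\pi))$. This is a free module of rank $n$ over $k[[y,\pi]][1/\pi]$, where $y$ and $\pi$ are independent variables, and $E$ becomes the substitution $\pi=y^{|q|}$. By the first identity of (\ref{int}), the image of $\p_t+t'$ becomes
$$(\pi-y^q)L((\pi))\ \text{ if }q>0,\qquad
(\pi^{-1}-y^q)\,y^{-q}L((\pi))\ \text{ if }q<0.$$
In both cases it equals $(\pi-y^{|q|})L((\pi))$. As $k[[y,\pi]][1/\pi]/(\pi-y^{|q|})=k((y))$, the map $E$ identifies the cokernel with $N$.

The formula for $E$ does not depend on $j$, so this identification is compatible with enlarging the pair. It respects the connections: the second identity of (\ref{int}) gives
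$$E\Big(\big(\tfrac{d}{dt'}+t\big)(mt'^i)\Big)
=it'^{i-1}\Phi(m)+t'^i\p_{t'}\Phi(m)=\p_{t'}E(mt'^i),$$
and this extends to series because $\p_{t'}$ is $y$-adically continuous.
\end{proof}

\section{Proof of Theorem 4}

We work in the ring $A=k[[y,w]][1/y]$, with $t'=y^q$ and with the two derivations
$$\p_w\qquad\text{and}\qquad\delta=y\p_y+\tfrac s2\,w\p_w.$$
They satisfy
\begin{equation}\label{del}
\delta(w^2/y^s)=0,\qquad \p_w\circ\delta=(\delta+\tfrac s2)\circ\p_w.
\end{equation}
If $X$ is $y$ times a unit of $k[[y,w]]$, then $f(X)\in A$ is defined for every $f\in k((x))$, and the chain rule holds. Our first lemma is a case of the Morse lemma.

\begin{lem}\label{morse}
There is $h\in k[[y,w]]$ with $h(0,0)=0$ and $\mu:=\p_wh(0,0)\neq0$ such that $X=\lambda ye^h$ satisfies
\begin{equation}\label{phase}
\alpha(X)+X^pt'=\beta-\frac{w^2}{2y^s}.
\end{equation}
\end{lem}

\begin{proof}
Since $p+q=-s$, the series
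$$S(y,u)=y^s\big(\alpha(\xi e^u)+(\xi e^u)^py^q-\beta\big)$$
lies in $k[[y,u]]$. The equations (\ref{leg}) say that $\p_uS$ and $S$ vanish at $u=0$, and (\ref{lam}) gives
$$\p_u^2S(0,0)=s^2a\lambda^{-s}+p^2\lambda^p=-pq\lambda^p\neq0.$$
So $-2S/u^2$ is a unit of $k[[y,u]]$, and it has a square root. Put $w=u\sqrt{-2S/u^2}$. Then $k[[y,u]]=k[[y,w]]$, the element $u$ is $w$ times a unit, and $S=-w^2/2$. Take $h=u+\log\big(\xi/(\lambda y)\big)$.
\end{proof}

Define the Gaussian mean of variance $y^s$ by
$$\Big\langle\sum_{i\geq0}g_i(y)w^i\Big\rangle
=g_0(y)+\sum_{i\geq1}1\cdot3\cdots(2i-1)\,y^{si}g_{2i}(y).$$
As $s\geq1$, this is a well defined $k((y))$-linear map $A\to k((y))$. It sends $k[[y,w]]$ to $k[[y]]$ and preserves constant terms there. We apply it to vectors entry by entry.

\begin{lem}\label{gauss}
For every $g\in A$,
$$\big\langle(\p_w-y^{-s}w)g\big\rangle=0\qquad\text{and}\qquad
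\langle\delta g\rangle=\theta_y\langle g\rangle.$$
\end{lem}

\begin{proof}
Both identities can be checked on monomials $y^bw^c$. The first is trivial for even $c$, and for odd $c$ it is the recursion $\langle w^{c+1}\rangle=cy^s\langle w^{c-1}\rangle$. In the second, both sides equal $(b+\frac{sc}2)\langle y^bw^c\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Take $h$ and $X$ from Lemma \ref{morse}, and put $\tau=X^p$. For $m\in M$ define
$$\wt m=e^{hC}m(X)\in A^n,\qquad\qquad
\Phi(m)=\big\langle\p_w(\tau)\,\wt m\big\rangle\in N.$$
The exponential converges because $h(0,0)=0$.

\smallskip
\emph{Bijectivity.} We have $\p_w(\tau)=pX^p\p_w(h)$. If $m\in x^jv+M_{j+1}$ with $v\in k^n$, then $y^{-j-p}\p_w(\tau)\wt m$ lies in $k[[y,w]]^n$ and has constant term $p\mu\lambda^{j+p}v$. Hence
$$\Phi(m)\in p\mu\lambda^{j+p}\,y^{j+p}v+N_{j+p+1}.$$
So $\Phi$ induces bijections $M_j/M_{j+1}\to N_{j+p}/N_{j+p+1}$ for all $j$. By completeness it maps $M_j$ bijectively onto $N_{j+p}$.

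\smallskip
\emph{The identities} (\ref{int}). Let $D$ be $\p_w$ or $\delta$. Since $D(X)/X=D(y)/y+D(h)$, the chain rule and (\ref{MN}) give
$$\Big(D+D(\alpha(X))+\frac{D(y)}{y}\,C\Big)\wt m
=\frac{D(X)}{X}\,\wt{pt\,\p_tm}=D(\tau)\,\wt{\p_tm}.$$
Add $D(\tau t')\wt m$ to both sides, and use (\ref{phase}) and (\ref{del}) on the left. With the notation
$$\nabla_w=\p_w-y^{-s}w,\qquad \nabla_\delta=\delta+\theta_y(\beta)+C,\qquad
G=\wt{\p_tm}+t'\wt m,$$
the two choices of $D$ yield
\begin{align}
\nabla_w\wt m&=\p_w(\tau)\,G,\label{a}\\
\nabla_\delta\wt m&=\delta(\tau)\,G+qt'\,\wt{tm}.\label{b}
\end{align}
By Lemma \ref{gauss}, the mean of (\ref{a}) reads $0=\Phi(\p_tm)+t'\Phi(m)$. This is the first identity.

For the second, we eliminate $G$ between (\ref{a}) and (\ref{b}). Since $(\delta+\frac s2)\p_w(\tau)=\p_w\delta(\tau)$ by (\ref{del}), the Leibniz rule gives
\begin{align*}
\big(\nabla_\delta+\tfrac s2\big)\big(\p_w(\tau)\,\wt m\big)-\nabla_w\big(\delta(\tau)\,\wt m\big)
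&=\p_w(\tau)\,\nabla_\delta\wt m-\delta(\tau)\,\nabla_w\wt m\\
&=qt'\,\p_w(\tau)\,\wt{tm}.
\end{align*}
Taking means and using Lemma \ref{gauss} again, we obtain
$$\big(\theta_y+\theta_y(\beta)+C+\tfrac s2\big)\Phi(m)=qt'\,\Phi(tm).$$
By (\ref{MN}), this says that $\p_{t'}\Phi(m)=\Phi(tm)$.
\end{proof}

\begin{rem}
The following motivation is not used in the proof. Think of $m\in M$ as the function $e^{\alpha}x^Cm(x)$. The substitution $x=X$ formally turns its Fourier integral $\int e^{\alpha+tt'}x^Cm\,dt$ into
$$e^\beta(\lambda y)^C\int e^{-w^2/(2y^s)}\,\p_w(\tau)\,\wt m\,dw.$$
Up to a constant matrix this is $e^\beta y^{C+s/2}\Phi(m)$, where the factor $y^{s/2}$ is the width of the Gaussian.
\end{rem}

\end{document}
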